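\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem*{thm*}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{cor*}{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\newcommand{\real}{\mathbb{R}}
\newcommand{\intg}{\mathbb{Z}}
\newcommand{\rat}{\mathbb{Q}}
\newcommand{\Ha}{\mathcal{H}}
\newcommand{\Hext}{\mathcal{E}}
\newcommand{\oM}{\overline{M}}
\newcommand{\ft}{\operatorname{ft}}
\newcommand{\oms}{\Omega_{\mathcal{MS}}}
\newcommand{\Harm}{\operatorname{Harm}}
\newcommand{\vol}{\operatorname{vol}}

\begin{document}

\title[Flat Link Bundles and Intersection Space Cohomology]
{Flat Link Bundles and the Hodge Theory of Intersection Space Cohomology}
\author{Claude}
\date{Autonomous unpublished manuscript}


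\begin{abstract}
Banagl's de Rham complex defines cohomology groups $HI^\bullet_{\bar p}(X)$
for every pseudomanifold $X$ of depth one whose link bundle is flat with
isometric structure group. When the link bundle is a product, these groups
are known to be represented by harmonic forms and to be the cohomology of an
intersection space. We decide both comparisons for flat link bundles. The
Hodge theorem holds for every isometric holonomy, finite or not:
$HI^\bullet_{\bar p}(X)$ is isomorphic to a space of extended weighted
harmonic forms on the top stratum, and the Hodge star is positive for the
intersection pairing. The de Rham theorem is false: we construct a
$10$-dimensional Witt space with conifold links whose group $HI^4_{\bar m}$
is larger than the fourth cohomology group of each of its middle perversity
intersection spaces.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

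The real Leray-Serre spectral sequence of a flat fiber bundle with isometric
structure group collapses. Banagl proved this in \cite{ban13} with tools from
the theory of intersection spaces \cite{ban10}, where such bundles occur as
link bundles. They are the class of twisted link bundles for which he
constructed in \cite{ban16} a de Rham complex $\Omega I^\bullet_{\bar p}$,
whose cohomology $HI^\bullet_{\bar p}$ satisfies Poincar\'e duality across
complementary perversities. The complex is defined by formulas, and one would
like to know what it computes. For product link bundles there is an analytic
answer and a topological one. We show that for flat bundles the analytic answer
remains correct and the topological answer does not.

Let $\oM$ be a compact, oriented, smooth $n$-manifold whose boundary is the total
space of a flat bundle $\pi:E\to B$. We assume that $B$ is closed, that the fiber
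$L$ is a closed, oriented, Riemannian manifold of dimension $l$, and that the
structure group acts on $L$ by isometries. Attaching the mapping cylinder of $\pi$
to $\oM$ yields a pseudomanifold $X$ with singular stratum $B$ and link $L$.
Its top stratum is diffeomorphic to
\[ M=\oM\cup_E \big([1,\infty)\times E\big). \]
Give $M$ any Riemannian metric which on the end has the form
\begin{equation}\label{equ.metric}
 g=dr^2+\pi^\ast g_B+r^2g_L
\end{equation}
in the flat local trivializations, and extend $r$ to a positive smooth function on $M$.
For a perversity $\bar p$, whose value $\bar p(l+1)$ may be any integer, put
\[ s=l-1-2\bar p(l+1),\qquad \star\,\omega=r^s\ast\omega . \]
The space of \emph{extended harmonic forms} is
\[ \Hext^j_{\bar p}(M)=\Big\{\omega\in\Omega^j(M)~\Big|~ d\omega=0,~ d\star\omega=0,~
 \int_M r^{s-\epsilon}|\omega|^2\,d\vol<\infty \text{ for all }\epsilon>0\Big\}. \]
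Let $\bar q$ be the complementary perversity, $\bar p(l+1)+\bar q(l+1)=l-1$.
Its weight is $-s$, so $\star$ is an isomorphism from $\Hext^j_{\bar p}(M)$ to
$\Hext^{n-j}_{\bar q}(M)$.

\begin{thm*} (See Theorem \ref{thm.hodge}.)
For every flat, isometrically structured link bundle and every perversity,
there is an explicit isomorphism
\[ \Phi:\Hext^\bullet_{\bar p}(M)\stackrel{\cong}{\longrightarrow}HI^\bullet_{\bar p}(X). \]
The intersection number of $\Phi(\omega)$ and $\Phi(\star\,\omega)$ is positive
for every homogeneous $\omega\neq 0$.
\end{thm*}

The holonomy may be dense in the isometry group of $L$. No Diophantine or
spectral gap condition is imposed on it, and it may act nontrivially on the
cohomology of $L$. When $l$ is odd and $\bar p=\bar m$ is the middle perversity,
the weight $s$ is zero.

\begin{cor*} (See Corollary \ref{cor.sign}.)
If $l$ is odd and $n$ is divisible by $4$, then the signature of the intersection
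form on $HI^{n/2}_{\bar m}(X)$ is the dimension of the self-dual part of
$\Hext^{n/2}_{\bar m}(M)$ minus the dimension of its anti-self-dual part.
\end{cor*}

An intersection space $I^{\bar p}X$ is obtained from $\oM$ by coning off a fiberwise
homology truncation of $E$. The groups $HI^\bullet_{\bar p}(X)$ agree with the
reduced real cohomology of such a space for isolated singularities, by \cite{ban16},
and for product link bundles, by work of Essig \cite{ess}. The next theorem shows
that this de Rham theorem has no extension to all the spaces on which
$\Omega I^\bullet_{\bar p}$ is defined, however the truncation is chosen.

\begin{thm*} (See Theorem \ref{thm.derham}.)
There is a $10$-dimensional Witt space $X$ with singular stratum $T^4$, link
$S^2\times S^3$, and a flat, isometrically structured link bundle, such that
middle perversity intersection spaces of $X$ exist and each of them satisfies
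\[ \dim \widetilde H^4(I^{\bar m}X;\real)=8,\quad\text{whereas}\quad \dim HI^4_{\bar m}(X)=9. \]
\end{thm*}

The reason lies in the collapse theorem itself. A flat isometric structure
splits the Leray filtration of $H^\bullet(E;\real)$, and $HI^\bullet_{\bar p}(X)$
depends on this splitting, which need not be defined over $\rat$. For sphere bundles,
its rationality is governed by the Cheeger-Simons refinement of the vanishing
real Euler class (Remark \ref{rem.euler}). \\

The proof of Theorem \ref{thm.hodge} uses Hodge theory on the closed manifold $E$
and interior elliptic regularity, but no parametrix at infinity.
The Green operator of $E$ provides a chain homotopy whose norm on the slice
$\{r\}\times E$ is $O(r)$. This gives a differential inequality for the energy
flux, of the kind used for Saint-Venant's principle \cite{tou}, which determines the
asymptotics of extended harmonic forms. Injectivity of $\Phi$ then follows from
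the positivity of a renormalized norm. Surjectivity follows from an orthogonal
projection, after the weights of finitely many modes have been changed.
Our results are confined to depth one and to isometric holonomy. Deeper
stratifications and link bundles that are not flat are left open. \\

The closest earlier result is the Hodge theorem of Banagl and Hunsicker \cite{bh},
which treats $E=B\times L$ with its product structure. The metric, the weight and
the use of extended forms are taken from their paper; extended solutions go back
to Atiyah, Patodi and Singer \cite{aps}. Banagl and Hunsicker pass to the conifold
transition of $X$, that is, to the second fibration $E\to L$, and use the analysis
of fibered boundary and fibered cusp metrics developed by Hausel, Hunsicker and
Mazzeo \cite{hhm}. For a flat bundle this second fibration is replaced by the
horizontal foliation, whose generic leaf is not closed if the holonomy is infinite.
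Gell-Redman and Rochon \cite{gr} extended results of \cite{hhm} to certain foliations
with compact leaves, and Carron \cite{car} determined the $L^2$ harmonic forms on
manifolds with flat ends. Dai \cite{dai} and M\"uller \cite{mue} relate harmonic
forms on a fiber bundle to its spectral sequence; the bigrading in
Section \ref{sec.harm} is the familiar flat case of that relation.

\section{A Complex of Harmonic Forms on Flat Bundles}
\label{sec.harm}

Endow $E$ with the metric $\pi^\ast g_B+g_L$. The transition functions are locally
constant isometries, so $E$ is locally a Riemannian product $U\times L$. Forms on $E$
therefore have a base degree and a fiber degree, and
\[ d_E=d_B+d_L,\qquad \Delta=\Delta_B+\Delta_L. \]
Both $\Delta_B$ and $\Delta_L$ preserve the two degrees and commute with $d_B$, $d_L$
and their adjoints. Write $\langle\cdot,\cdot\rangle$ and $\|\cdot\|$ for the $L^2$
inner product and norm on $E$. The space $\Ha$ of harmonic forms on $E$ is the
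orthogonal sum of its subspaces $\Ha_q$ of fiber degree $q$. We shall use the notation
$\Ha_{\geq k}$ and $\Ha_{<k}$ for the evident partial sums.

Let $P$ be the orthogonal projection onto $\Ha$ and $G$ the Green operator of $\Delta$.
Both preserve the two degrees. The operator $h=d_E^\ast G$ is bounded on $L^2$ and satisfies
\begin{equation}\label{equ.homotopy}
 d_Eh+hd_E=1-P,\qquad Ph=hP=0.
\end{equation}
It is the sum of $d_B^\ast G$, which preserves the fiber degree, and $d_L^\ast G$,
which lowers it by one.

Next we recall fiberwise cotruncation from \cite{ban13,ban16}. The subcomplex
$\tau_{\geq k}\Omega^\bullet(L)$ of $\Omega^\bullet(L)$ is zero in degrees below $k$,
consists of the coclosed forms in degree $k$, and consists of all forms in higher degrees.
Fix a finite good cover of $B$ with flat trivializations. The complex
$\ft_{\geq k}\oms^\bullet(B)$ consists of the forms on $E$ which over each set $U$
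of the cover lie in the algebraic tensor product
$\Omega^\bullet(U)\otimes\tau_{\geq k}\Omega^\bullet(L)$.

\begin{lemma}\label{lem.small}
The space $\Ha_{\geq k}$, with zero differential, is a subcomplex of
$\ft_{\geq k}\oms^\bullet(B)$, and the inclusion is a quasi-isomorphism.
\end{lemma}
\begin{proof}
Let $A$ be the complex of forms of fiber degree at least $k$ in the kernel of $\Delta_L$.
Over a trivializing set $U$ it is $\Omega^\bullet(U)\otimes\Harm^{\geq k}(L)$. Thus
\[ \Ha_{\geq k}\subset A\subset \ft_{\geq k}\oms^\bullet(B). \]
On $A$ we have $h=d_B^\ast G$, so $h$ preserves $A$, and the first inclusion is a
quasi-isomorphism by (\ref{equ.homotopy}). The second is a quasi-isomorphism over every
finite intersection of sets of the cover, by the Hodge theorem on $L$ and the algebraic
K\"unneth theorem. Both complexes are modules over $C^\infty(B)$, so their generalized
Mayer-Vietoris sequences are exact. Comparing the two \v{C}ech double complexes
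finishes the proof.
\end{proof}

For $k=0$, the complex $A$ is the de Rham complex of $B$ with coefficients in the
cohomology of $L$, and the first inclusion gives the direct sum formula of \cite{ban13}.

\section{Intersection Space Cohomology}
\label{sec.hi}

From now on, set
\[ k=l-\bar p(l+1),\qquad k^\vee=l-\bar q(l+1)=l+1-k, \]
so that $s=2k-l-1$. A form on $E$ is identified with its pullback to the end of $M$.

\begin{defn}[\cite{ban16}]
The complex $\Omega I^\bullet_{\bar p}(M)$ consists of the smooth forms on $M$ which
agree outside some compact set with an element of $\ft_{\geq k}\oms^\bullet(B)$.
Its cohomology is $HI^\bullet_{\bar p}(X)$.
\end{defn}

Let $C_k$ be the subcomplex of forms which agree outside some compact set with an
element of $\Ha_{\geq k}$. It sits in an exact sequence
\begin{equation}\label{equ.seq1}
 0\longrightarrow\Omega^\bullet_c(M)\longrightarrow C_k\longrightarrow\Ha_{\geq k}\longrightarrow 0.
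\end{equation}
By Lemma \ref{lem.small} and the five lemma, $C_k$ computes $HI^\bullet_{\bar p}(X)$.
In particular, this cohomology is finite dimensional. In the same way $C_0$ computes
$H^\bullet(M)$, by comparison with the complex of all forms that are pulled back from
$E$ near infinity. There is a second exact sequence
\begin{equation}\label{equ.seq2}
 0\longrightarrow C_k\longrightarrow C_0\longrightarrow\Ha/\Ha_{\geq k}\longrightarrow 0.
\end{equation}

If $\sigma\in C_k$ and $\tau\in C_{k^\vee}$, then $\sigma\wedge\tau$ has compact support,
because its fiber degree near infinity would exceed $l$. Hence
\[ Q([\sigma],[\tau])=\int_M\sigma\wedge\tau \]
defines the intersection pairing $HI^j_{\bar p}(X)\times HI^{n-j}_{\bar q}(X)\to\real$.

\begin{prop}[\cite{ban16}]\label{prop.duality}
The pairing $Q$ is nondegenerate.
\end{prop}
\begin{proof}
Pair the long exact sequence of (\ref{equ.seq1}) for $k$ with that of (\ref{equ.seq2})
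for $k^\vee$, by integration over $M$ and over $E$. The resulting diagram commutes up
to sign by Stokes' theorem. The pairing of $H^\bullet_c(M)$ with $H^\bullet(M)$ is
nondegenerate. So is the pairing of $\Ha_{\geq k}$ with
$\Ha/\Ha_{\geq k^\vee}\cong\Ha_{<k^\vee}$, since the Hodge star of $E$ exchanges
$\Ha_q$ and $\Ha_{l-q}$. Now apply the five lemma.
\end{proof}

\section{Extended Harmonic Forms on the End}
\label{sec.end}

Let $\mu=r^s\,d\vol$. On the end, write a form as
$\omega=\alpha+dr\wedge\beta$, where $\alpha$ and $\beta$ are forms on $E$ depending
on $r$. Let $W=W(r)$ be the operator which multiplies forms of fiber degree $q$ by
$r^{m_q}$, where
\[ m_q=s+l-2q=2(k-q)-1. \]
It commutes with $P$. By (\ref{equ.metric}), the contribution of the end to
$\int|\omega|^2\mu$ is
\[ \int_1^\infty\big(\langle W\alpha,\alpha\rangle+\langle W\beta,\beta\rangle\big)\,dr. \]
The two borderline exponents are $m_k=-1$ and $m_{k-1}=1$. Since $h$ lowers the fiber
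degree by zero or one, there is a constant $C>0$ with
\begin{equation}\label{equ.bound}
 \|W^{1/2}h\gamma\|\leq Cr\,\|W^{1/2}\gamma\|
\end{equation}
for all $r\geq 1$ and all forms $\gamma$ on $E$.

A prime will denote the derivative in $r$. The equation $d\omega=0$ reads
\begin{equation}\label{equ.closed}
 d_E\alpha=0,\qquad \alpha'=d_E\beta .
\end{equation}
The equation $d\star\omega=0$ says that $\omega$ is $\mu$-orthogonal to
$d\Omega^\bullet_c(M)$. Testing against
$d(\xi_1+dr\wedge\xi_2)=d_E\xi_1+dr\wedge(\xi_1'-d_E\xi_2)$, we find that on the end it reads
\begin{equation}\label{equ.coclosed}
 d_E^\ast(W\beta)=0,\qquad (W\beta)'=d_E^\ast(W\alpha).
\end{equation}

Let $\omega\in\Hext^j_{\bar p}(M)$. By (\ref{equ.closed}) and (\ref{equ.coclosed}), the
harmonic forms
\[ \phi=P\alpha,\qquad \psi=PW\beta \]
do not depend on $r$. Denote their components of fiber degree $q$ by $\phi_q$ and $\psi_q$.
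We obtain a decomposition
\begin{equation}\label{equ.decomp}
 \omega=\phi+dr\wedge W^{-1}\psi+\omega_\perp,\qquad
 \omega_\perp=\alpha_\perp+dr\wedge\beta_\perp,
\end{equation}
where $\alpha_\perp=(1-P)\alpha$ and $\beta_\perp=(1-P)\beta$. Its three terms are orthogonal
on every slice. Define the \emph{flux} of $\omega$ by
\[ F(r)=\langle h\alpha,W\beta\rangle=\langle h\alpha_\perp,W\beta_\perp\rangle . \]

\begin{prop}\label{prop.asymp}
If $\omega\in\Hext^j_{\bar p}(M)$, then $\phi\in\Ha_{\geq k}$, $\psi\in\Ha_{<k}$,
the form $\omega_\perp$ is square integrable for $\mu$, and $F(r)\to 0$ as $r\to\infty$.
\end{prop}
\begin{proof}
The first two terms of (\ref{equ.decomp}) have squared norms
$\sum_q r^{m_q}\|\phi_q\|^2$ and $\sum_q r^{-m_q}\|\psi_q\|^2$ on the slice at $r$.
These are integrable against $r^{-\epsilon}dr$ for all $\epsilon>0$ if, and only if,
$\phi\in\Ha_{\geq k}$ and $\psi\in\Ha_{<k}$.

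Put $e(r)=\langle W\alpha_\perp,\alpha_\perp\rangle+\langle W\beta_\perp,\beta_\perp\rangle$.
From (\ref{equ.homotopy}), (\ref{equ.closed}) and (\ref{equ.coclosed}) we get
\begin{align*}
 F'&=\langle hd_E\beta,W\beta\rangle+\langle d_Eh\alpha,W\alpha\rangle\\
   &=\langle\beta_\perp-d_Eh\beta,W\beta\rangle+\langle\alpha_\perp,W\alpha\rangle
   \;=\;e.
\end{align*}
The estimate (\ref{equ.bound}) and the Cauchy-Schwarz inequality then give
\[ |F|\leq Cr\,e=Cr\,F'. \]
Suppose that $F(r_0)>0$ for some $r_0$. Integrating the inequality, we obtain
$F(r)\geq F(r_0)(r/r_0)^{1/C}$ for $r\geq r_0$. Then $e(r)\geq c\,r^{1/C-1}$ with $c>0$,
which contradicts the growth condition for $\epsilon=1/C$. Thus $F\leq 0$ everywhere.
Consequently $|F|'\leq-|F|/(Cr)$, so that $|F(r)|\leq|F(1)|\,r^{-1/C}$ and
$\int_1^\infty e\,dr=|F(1)|$.
\end{proof}

We now write down a primitive of $\omega-\phi$ on the end. Set
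\[ u=(\log r)\,\psi_{k-1}+\sum_{q<k-1}\frac{r^{1-m_q}}{1-m_q}\,\psi_q,
 \qquad \eta=u+h\alpha-dr\wedge h\beta . \]
All powers of $r$ occurring in $u$ are negative. We have $du=dr\wedge W^{-1}\psi$ and
\[ d(h\alpha-dr\wedge h\beta)=d_Eh\alpha+dr\wedge(hd_E\beta+d_Eh\beta)=\omega_\perp . \]
Hence $\omega=\phi+d\eta$ on the end. Choose a smooth function $\chi$ on $M$ which
vanishes near $\oM$ and equals $1$ outside a compact set. Then
\[ \widetilde\omega=\omega-d(\chi\eta) \]
is closed and equals $\phi$ near infinity, so it lies in $C_k$. Another choice of $\chi$
changes it by an element of $d\Omega^\bullet_c(M)$.

\begin{defn}
The linear map $\Phi:\Hext^j_{\bar p}(M)\to HI^j_{\bar p}(X)$ is given by
$\Phi(\omega)=[\widetilde\omega]$.
\end{defn}

\section{The Hodge Theorem for a Flat, Isometrically Structured Link Bundle}
\label{sec.hodge}

Let $M_R=\oM\cup([1,R]\times E)$, and let $E_R$ be its oriented boundary. For
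$\omega\in\Hext^j_{\bar p}(M)$, define the \emph{renormalized norm} by
\[ N(\omega)=\int_{\oM}|\omega|^2\mu+
 \int_{[1,\infty)\times E}\Big|\omega-\phi_k-\frac{dr}{r}\wedge\psi_{k-1}\Big|^2\mu . \]
It is finite by Proposition \ref{prop.asymp}. If $N(\omega)=0$, then $\omega$ vanishes on
$\oM$. Evaluating at $r=1$ shows that $\phi=\psi=0$, and then $\omega$ vanishes on the end
as well. So $N$ is positive definite. Orthogonality on the slices gives
\begin{equation}\label{equ.renorm}
 \int_{M_R}\omega\wedge\star\,\omega
 =N(\omega)+\big(\|\phi_k\|^2+\|\psi_{k-1}\|^2\big)\log R+o(1)
\end{equation}
as $R\to\infty$.

\begin{prop}\label{prop.positive}
For $\omega\in\Hext^j_{\bar p}(M)$, we have $Q(\Phi(\omega),\Phi(\star\,\omega))=N(\omega)$.
\end{prop}
\begin{proof}
Put $\omega^\vee=\star\,\omega\in\Hext^{n-j}_{\bar q}(M)$, and mark the objects that
Section \ref{sec.end} attaches to it with the same superscript. Since
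\[ \omega\wedge\omega^\vee-\widetilde\omega\wedge\widetilde\omega^\vee
 =d(\chi\eta)\wedge\omega^\vee+\widetilde\omega\wedge d(\chi\eta^\vee), \]
Stokes' theorem yields, for large $R$,
\begin{equation}\label{equ.stokes}
 \int_{M_R}\omega\wedge\omega^\vee-Q(\Phi(\omega),\Phi(\omega^\vee))
 =\int_{E_R}\eta\wedge\omega^\vee+(-1)^j\int_{E_R}\phi\wedge\eta^\vee .
\end{equation}
The form $dr\wedge\eta\wedge\star\,\omega$ is $\mu$ times the pointwise inner product of
$dr\wedge\eta$ and $\omega$. The first term on the right hand side is therefore
\[ \langle u+h\alpha,W\beta\rangle=\langle u(R),\psi\rangle+F(R)
 =\|\psi_{k-1}\|^2\log R+o(1). \]

Call the second term $J(R)$. The form $h\alpha^\vee$ does not contribute to it, because it
is orthogonal to the Hodge star of $\phi$ on $E$, which is harmonic. Thus
\[ J(R)=(-1)^j\int_{E_R}\phi\wedge u^\vee, \]
and this is a linear combination of $\log R$ and negative powers of $R$.
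The operator $\star$ exchanges the first two types of terms in (\ref{equ.decomp}) and
preserves the third. Hence $du^\vee=\star\,\phi$, and Stokes' theorem gives
\[ J(R)-J(1)=\int_{[1,R]\times E}\phi\wedge\star\,\phi
 =\sum_{q\geq k}\|\phi_q\|^2\int_1^R r^{m_q}\,dr . \]
This identifies the coefficient of $\log R$, so that $J(R)=\|\phi_k\|^2\log R+o(1)$.
Comparing (\ref{equ.stokes}) with (\ref{equ.renorm}) proves the claim.
\end{proof}

\begin{prop}\label{prop.exist}
We have $\dim\Hext^j_{\bar p}(M)\geq\dim HI^j_{\bar p}(X)$.
\end{prop}
\begin{proof}
We move the harmonic modes away from the borderline exponents. Let $\widehat W(r)$ be the
operator which equals $W(r)$ on the orthogonal complement of $\Ha$, equals $r^{-2}$ on
$\Ha_{\geq k}$, and equals $r^2$ on $\Ha_{<k}$. Let $V$ be the Hilbert space of measurable
$j$-forms on $M$ with finite norm
\[ \|\omega\|_V^2=\int_{\oM}|\omega|^2\mu+
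 \int_1^\infty\big(\langle\widehat W\alpha,\alpha\rangle+\langle\widehat W\beta,\beta\rangle\big)\,dr. \]
On each $M_R$ this norm is equivalent to the usual $L^2$ norm. The space $V$ contains all
$j$-forms in $C_k$.

Let $\sigma\in C_k$ be a closed $j$-form, and let $\widehat\omega$ be its projection onto the
orthogonal complement of $d\Omega_c^{j-1}(M)$ in $V$. Then $\widehat\omega$ is closed in the
sense of distributions. On the end, write
$\widehat\omega=\widehat\alpha+dr\wedge\widehat\beta$. Closedness implies that
$\phi=P\widehat\alpha$ is independent of $r$. The form $\widehat\omega$ is orthogonal to
$d(f\gamma)=f'dr\wedge\gamma$ for $f\in C_c^\infty(1,\infty)$ and $\gamma\in\Ha$, so
$\psi=P\widehat W\widehat\beta$ is independent of $r$ as well. As
$\|\widehat\omega\|_V$ is finite, $\phi\in\Ha_{\geq k}$ and $\psi\in\Ha_{<k}$.

Let $\zeta$ be the locally Lipschitz form which is zero on $\oM$ and is given on the end by
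\[ \zeta=\int_1^r\big(W(t)^{-1}-\widehat W(t)^{-1}\big)\psi\,dt, \]
and put $\omega=\widehat\omega+d\zeta$. This form is closed. It arises from $\widehat\omega$
by replacing the term $dr\wedge\widehat W^{-1}\psi$ with $dr\wedge W^{-1}\psi$.
For $\xi\in\Omega^{j-1}_c(M)$, the $\mu$-inner product of $\omega$ and $d\xi$ equals the
$V$-inner product of $\widehat\omega$ and $d\xi$. To see this, compare the two term by term.
The contributions of $\oM$ agree, and so do those of the components orthogonal to $\Ha$.
The term $\phi$ contributes to neither, because the tangential part of $d\xi$ is $d_E$-exact.
Finally, the harmonic component of the normal part of $d\xi$ is paired with $\psi$ in both.

It follows that $\omega$ is $\mu$-orthogonal to $d\Omega_c^{j-1}(M)$. So
$d\omega=0$ and $d\star\omega=0$ in the sense of distributions, and $\omega$ is smooth by
elliptic regularity. Its component $\omega_\perp$ is square integrable, while
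$\phi\in\Ha_{\geq k}$ and $\psi\in\Ha_{<k}$. Hence $\omega\in\Hext^j_{\bar p}(M)$.

The assignment $\sigma\mapsto\omega$ is linear, and it remains to show that $\omega=0$
implies $[\sigma]=0$ in $HI^j_{\bar p}(X)$. If $\omega=0$, then $\psi=0$, so
$\widehat\omega=0$, and $\sigma$ lies in the closure of $d\Omega^{j-1}_c(M)$ in $V$. Let
$\tau\in C_{k^\vee}$ be a closed form of degree $n-j$. We claim that the functional
$\int_M(\,\cdot\,)\wedge\tau$ is continuous on $V$. Near infinity $\tau$ lies in
$\Ha_{\geq k^\vee}$. There, the functional only sees the component $b(r)\in\Ha_{<k}$ of
the normal part of its argument, and
\[ \int_1^\infty\|b\|\,dr\leq\Big(\int_1^\infty r^2\|b\|^2\,dr\Big)^{1/2}. \]
This proves the claim. The functional vanishes on $d\Omega^{j-1}_c(M)$, and hence on $\sigma$.
Thus $Q([\sigma],[\tau])=0$ for all $\tau$, and $[\sigma]=0$ by Proposition \ref{prop.duality}.
\end{proof}

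\begin{thm}\label{thm.hodge}
Let $X$ be as in the introduction, with a flat, isometrically structured link bundle, and
let the metric on $M$ have the form (\ref{equ.metric}) on the end. For all $\bar p$ and $j$,
the map
\[ \Phi:\Hext^j_{\bar p}(M)\longrightarrow HI^j_{\bar p}(X) \]
is an isomorphism, and $Q(\Phi(\omega),\Phi(\star\,\omega))>0$ for all nonzero
$\omega\in\Hext^j_{\bar p}(M)$.
\end{thm}
\begin{proof}
The positivity follows from Proposition \ref{prop.positive}, as $N$ is positive definite.
It implies that $\Phi$ is injective. The target of $\Phi$ is finite dimensional, so $\Phi$
is surjective by Proposition \ref{prop.exist}.
\end{proof}

\begin{cor}\label{cor.sign}
Suppose that $l$ is odd and that $n$ is divisible by $4$. Let $\Hext^\pm$ be the eigenspaces
of the Hodge star on $\Hext^{n/2}_{\bar m}(M)$. Then the form $Q$ on $HI^{n/2}_{\bar m}(X)$
has signature $\dim\Hext^+-\dim\Hext^-$.
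\end{cor}
\begin{proof}
Here $\bar m(l+1)=(l-1)/2$, so $s=0$ and $\star=\ast$. By Theorem \ref{thm.hodge},
$HI^{n/2}_{\bar m}(X)=\Phi(\Hext^+)\oplus\Phi(\Hext^-)$, and $Q$ is positive definite on the
first summand and negative definite on the second.
\end{proof}

\section{An Example: Conifold Links and the Failure of the de Rham Theorem}
\label{sec.example}

We shall use a wide notion of intersection space, so that the conclusion does not depend on
a particular construction.

\begin{defn}\label{def.ix}
A \emph{fiberwise $k$-truncation} of $E$ is a fibration $E'\to B$ together with a map
$E'\to E$ over $B$, such that the fibers of $E'$ have no rational homology in degrees at least
$k$, and the maps of fibers induce isomorphisms on rational homology in degrees less than $k$.
For $k=l-\bar p(l+1)$, the mapping cone of the composition $E'\to E\subset\oM$ is called an
\emph{intersection space} $I^{\bar p}X$.
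\end{defn}

This includes the spaces of \cite{ban10} for product link bundles, and those obtained from
equivariant Moore approximations in \cite{bc}.

\begin{thm}\label{thm.derham}
There is a $10$-dimensional pseudomanifold $X$ with singular stratum $T^4$ and link
$S^2\times S^3$, together with a family of flat, isometric structures on its link bundle,
indexed by $t\in\real$, with the following properties. \\
\noindent (1) Middle perversity intersection spaces of $X$ exist, and all of them satisfy
\[ \dim\widetilde H^4(I^{\bar m}X;\real)=8. \]
\noindent (2) The dimension of $HI^4_{\bar m}(X)$ is $9$ for $t=\pm\sqrt2$, and is $8$ for
all other $t$.
\end{thm}
\begin{proof}
\emph{Step 1: The link.} Let $y_1,y_2$ be the area forms of the factors of $S^2\times S^2$,
both factors being round and of area one. Let $L$ be the principal $\real/\intg$-bundle over
$S^2\times S^2$ with a connection form $\vartheta$ such that $d\vartheta=y_1+y_2$. This is the
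link of the ordinary double point in complex dimension three, and is diffeomorphic to
$S^2\times S^3$. Give it the metric $\vartheta^2+g_{S^2\times S^2}$, for which the circle acts
by isometries $R_a$, $a\in\real/\intg$. The forms
\[ w=y_1-y_2,\qquad v=\vartheta\wedge w \]
are closed, since $(y_1+y_2)\wedge(y_1-y_2)=0$. Up to sign they are Hodge duals of each other,
so they are harmonic. By the Gysin sequence, their classes generate $H^2(L;\rat)$ and
$H^3(L;\rat)$. We have $l=5$ and $\bar m(6)=2$, whence $k=3$. Since $l$ is odd, $X$ will be a
Witt space.

\emph{Step 2: The flat structures.} Let $B=T^4$ with coordinates $x_1,\ldots,x_4\in\real/\intg$,
and let $E=B\times L$. For $t\in\real$, use the local trivializations
\[ (x,p)\longmapsto(x,R_{tx_3}p), \]
formed with local real lifts of $x_3$. Their transition functions are locally constant
rotations, so they define a flat, isometric structure. These trivializations pull $\vartheta$
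back to $\vartheta+t\,dx_3$ and leave $w$ unchanged. Therefore they pull $v$ back to
\[ v_t=v+t\,dx_3\wedge w. \]
For this flat structure, $\Ha_{\geq3}$ is spanned by $v_t$ in degree $3$, and equals
$H^1(B)\wedge v_t$ in degree $4$. The space
$H^3(E)=H^3(B)\oplus H^1(B)\,w\oplus\real v$ has dimension $9$, so $\Ha/\Ha_{\geq 3}$ has
dimension $8$ in degree $3$.

\emph{Step 3: The top stratum.} Consider the rational classes
\[ z_1=dx_1\wedge v+2\,dx_2\wedge dx_3\wedge w,\qquad
   z_2=dx_2\wedge v+dx_1\wedge dx_3\wedge w \]
in $H^4(E)$. With $\lambda_\pm=dx_1\pm\sqrt2\,dx_2$, their real span has the basis
\[ z_\pm=z_1\pm\sqrt2\,z_2=\lambda_\pm\wedge v_{\pm\sqrt2}. \]
Neither class involves $x_4$. Thus both extend over the $10$-manifold
$M_0=T^3\times D^2\times L$, whose boundary is $E$. Suitable nonzero multiples of them define a
map $f:M_0\to K(\intg^2,4)$. The manifold $M_0$ is stably parallelizable. By surgery below the
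middle dimension \cite[Theorem 1.2]{wall}, a map from a compact, stably framed manifold of
dimension at least $2a$ to a complex with finite skeleta can be made $a$-connected by framed
surgeries in the interior. We apply this with $a=5$. The result is a compact, oriented
manifold $\oM$ with boundary $E$ and a $5$-connected map $\oM\to K(\intg^2,4)$ which agrees
with $f$ on $E$. Consequently $H^3(\oM)=0$, and restriction to $E$ maps $H^4(\oM)$
isomorphically onto the span of $z_+$ and $z_-$. Let $X$ be the pseudomanifold determined by
$\oM$ and $E\to B$.

\emph{Step 4: The de Rham groups.} By Steps 2 and 3 and the long exact sequence of
(\ref{equ.seq2}),
\[ \dim HI^4_{\bar m}(X)=8+\dim\big((\real z_+\oplus\real z_-)\cap(H^1(B)\wedge v_t)\big). \]
Modulo $H^1(B)\wedge v_t$, we have
\[ az_++bz_-\equiv\big(a(\sqrt2-t)\lambda_+-b(\sqrt2+t)\lambda_-\big)\wedge dx_3\wedge w. \]
The right hand side lies in $H^1(B)\wedge v_t$ only if it is zero, that is, only if
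$a(\sqrt2-t)=0$ and $b(\sqrt2+t)=0$. This proves (2).

\emph{Step 5: The intersection spaces.} The inclusion $B\times S^2\subset B\times L$ is a
fiberwise $3$-truncation, so intersection spaces exist. Let $\iota:E'\to E$ be any fiberwise
$3$-truncation. By the Leray-Hirsch theorem, $H^\bullet(E';\rat)$ is a free module over
$H^\bullet(B;\rat)$ with basis $1,\iota^\ast w$. Hence $\dim H^3(E')=8$ and
\[ \iota^\ast v=\gamma_1\,\iota^\ast w+\gamma_3 \]
for certain \emph{rational} classes $\gamma_i\in H^i(B;\rat)$. The coefficient of
$\iota^\ast w$ in $\iota^\ast(az_++bz_-)$ is
\[ a\,\lambda_+\wedge(\gamma_1+\sqrt2\,dx_3)+b\,\lambda_-\wedge(\gamma_1-\sqrt2\,dx_3). \]
Let $c\in\rat$ be the coefficient of $dx_3$ in $\gamma_1$. The terms containing $dx_3$ add up to
\[ \big(a(c+\sqrt2)\lambda_++b(c-\sqrt2)\lambda_-\big)\wedge dx_3. \]
Since $c\neq\pm\sqrt2$, this vanishes only for $a=b=0$. Thus $H^4(\oM)\to H^4(E')$ is injective.
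The exact sequence
\[ 0=H^3(\oM)\longrightarrow H^3(E')\longrightarrow\widetilde H^4(I^{\bar m}X)
 \longrightarrow H^4(\oM)\longrightarrow H^4(E') \]
now proves (1).
\end{proof}

By Theorem \ref{thm.hodge}, the additional class at $t=\pm\sqrt2$ has a geometric meaning.
For exactly these two values of $t$, the top stratum carries a ninth linearly independent
extended harmonic $4$-form.

\begin{remark}\label{rem.euler}
Let $E\to B$ be a flat sphere bundle with structure group $\operatorname{SO}(l+1)$, where $l$ is
odd and $B$ is connected, and let $1\leq k\leq l$. The volume form of the fiber, normalized to
have integral one, defines a closed form $\nu$ on $E$, and $\Ha_{\geq k}=H^\bullet(B)\wedge\nu$.
The existence of $\nu$ expresses the vanishing of the real Euler class noted in \cite{ban13}.
The subspace $\Ha_{\geq k}\subset H^\bullet(E;\real)$ is defined over $\rat$ if, and only if,
$[\nu]$ is rational. Up to sign, the reduction of $[\nu]$ modulo $\intg$ is the pullback of the
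Cheeger-Simons Euler class in $H^l(B;\real/\intg)$, see \cite{cs}. Since the rational Euler class
vanishes, $\pi^\ast$ is injective on cohomology with coefficients in $\real/\rat$. Hence
$\Ha_{\geq k}$ is defined over $\rat$ precisely when the Cheeger-Simons class takes its values
in $\rat/\intg$. This condition is therefore necessary for $\Ha_{\geq k}$ to be the kernel of
the restriction map to a fiberwise $k$-truncation.
\end{remark}

\end{document}
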